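\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bS}{\mathbf{S}}

\title{Probabilistic trees with a fixed coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

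\begin{document}

\begin{abstract}
Bernardi and Morales studied four ways of building a digraph from random subsets of a cycle and a random coloring of its vertices. They computed the probability of getting a tree in three cases, and conjectured its value in the fourth. We show that all four formulas hold for every fixed coloring, and we prove them by explicit bijections. This settles both conjectures of their paper, and gives a bijection for the last step of their proof of Jackson's factorization formula. We also extend the formulas to forests with any set of roots, by means of an invariance theorem valid on arbitrary networks. On the cycle, we determine exactly which rules and which statistics have this invariance.
\end{abstract}

\maketitle

\section{Introduction: an example}\label{sec:intro}

A formula of Jackson~\cite{Jackson} counts the factorizations of a long cycle in the symmetric group according to the number of cycles of each factor. Bernardi and Morales~\cite{BM1} reduced it bijectively to a statement about the probability that a certain random digraph is a tree. In~\cite{BM2} they proved this statement and two companions, using a matrix-tree theorem for events, and they conjectured a fourth. They also asked for a proof avoiding the matrix-tree theorem, and for a general theory containing their results. We give both. The digraphs in question are built from random subsets and a random coloring, and our starting point is that the coloring has no influence on the probability of a tree. One may therefore take it to be constant, and then the formulas can be read off.

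The smallest interesting case of the conjecture already shows this. Let $S_1,S_2$ be proper subsets of $\{1,2,3\}$. For $i=1,2$ draw an arc out of $i$ as follows: it is a loop if $i\in S_i$, and otherwise it ends at the first integer after $i$, in cyclic order, which is not in $S_i$. The two arcs form a tree rooted at $3$ for exactly seven pairs:
$$
\begin{array}{c|ccccccc}
S_1&\emptyset&\emptyset&\{2\}&\{3\}&\{2\}&\{3\}&\{2\}\\
S_2&\emptyset&\{1\}&\emptyset&\emptyset&\{1\}&\{1\}&\{3\}
\end{array}
$$
In each pair the two sets are disjoint, and every proper subset of $\{1,2,3\}$ occurs once as their union. Now change the construction by letting both vertices use the set $S_1$. Then we get a tree if and only if $S_1=\emptyset$. Hence $(S_1,S_2)\mapsto(\emptyset,S_1\cup S_2)$ matches the trees of the first construction with those of the second, and it preserves the number of occurrences of each integer. If these numbers are prescribed and the pair is otherwise uniform, both constructions give a tree with probability $\Pr(S_1=\emptyset)$.

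Our results are stated in Section~\ref{sec:results}. In Section~\ref{sec:bijection} we construct a bijection which changes the coloring, and in Section~\ref{sec:trees} we apply it to the four rules. In Section~\ref{sec:networks} we prove the invariance theorem, derive the formulas for forests, and prove the converse statements. Section~\ref{sec:open} contains a partial result on pseudo-forests and some questions.

\section{Main results}\label{sec:results}

We follow the notation of~\cite{BM2}. Let $k\geq 2$ and $r\geq 1$ be integers. The elements of $[k]=\{1,\ldots,k\}$ are taken modulo $k$. For $\pp=(p_1,\ldots,p_k)$, let $\mS_{\pp,r}$ be the set of tuples $\bS=(S_1,\ldots,S_r)$ of subsets of $[k]$ in which each $j\in[k]$ occurs exactly $p_j$ times. Let $\mR_{\pp,r}\subseteq\mS_{\pp,r}$ consist of the tuples of proper subsets. Whenever we take a uniformly random element of a set, that set is assumed non-empty.

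The \emph{holes} of $S\subseteq[k]$ are the elements of $[k]\setminus S$. For $i\in[k]$ and $S\neq[k]$, the four rules of~\cite{BM2} are the following:
\begin{itemize}
\item $\al(i,S)$ is the first hole of $S$ among $i+1,i+2,\ldots,i+k$;
\item $\de(i,S)=i$ if $i\in S$, and $\de(i,S)=\al(i,S)$ otherwise;
\item $\be(i,S)=\al(i,S)-1$ and $\ga(i,S)=\de(i,S)-1$.
\end{itemize}
A \emph{coloring} is an arbitrary function $f:[k-1]\to[r]$. For $\ze\in\{\al,\be,\ga,\de\}$ and $\bS\in\mR_{\pp,r}$, the digraph $G_\ze(\bS,f)$ has vertex set $[k]$ and arcs $(i,\ze(i,S_{f(i)}))$ for $i\in[k-1]$. It is a tree, rooted at $k$, exactly when it has no cycle. Throughout, loops count as cycles. We also set
$$D(\bS,f)=\{i\in[k-1]:~i\in S_{f(i)}\}.$$

\begin{thm}\label{thm:main}
Fix any coloring $f:[k-1]\to[r]$, and let $\bS$ be uniformly random in $\mR_{\pp,r}$. Then
\begin{itemize}
\item[(a)] $\Pr(G_\al(\bS,f)\text{ is a tree})=\Pr(k\notin S_1)=1-p_k/r$,
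\item[(b)] $\Pr(G_\be(\bS,f)\text{ is a tree})=\Pr(S_1=\{2,\ldots,k\})$,
\item[(c)] $\Pr(G_\ga(\bS,f)\text{ is a tree})=\Pr(|S_1|=k-1)$,
\item[(d)] $\Pr(G_\de(\bS,f)\text{ is a tree})=\Pr(S_1=\emptyset)$,
\item[(e)] $\Pr(G_\al(\bS,f)\text{ is a tree and }D(\bS,f)=D)=\Pr(S_1=D)$ for every $D\subseteq[k-1]$.
\end{itemize}
In each case there is an explicit bijection between the two events.
\end{thm}

The main theorem of~\cite{BM2} is the average of (a), (b), (c) over all surjections $f$, for $r<k$. The same average of (d) is the first conjecture of~\cite[Section 6]{BM2}. The average of (c) over all colorings is \cite[Theorem 1.6]{BM1}, the statement to which Jackson's formula was reduced.

The second conjecture of~\cite[Section 6]{BM2} concerns a determinant. Write $]i,j]$ for the cyclic interval $\{i+1,\ldots,j\}$, with $]i,i]=\emptyset$. For $D\subseteq[k-1]$ and $\bS\in\mS_{\pp,r}$, let $M^D$ be the $k\times k$ matrix whose last row consists of ones, and whose other entries are
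$$M^D_{i,j}=\one\big(\,]i,j]\subseteq S_{f(i)}\big)\ \text{ if }i\notin D,\qquad M^D_{i,j}=\one\big(\{i\}\,\cup\,]i,j]\subseteq S_{f(i)}\big)\ \text{ if }i\in D.$$
The $\Pr$-determinant in that conjecture is the expectation of $\det M^D$ over $\bS$ and a random surjection $f$. The conjectured formula also holds without averaging over $f$.

\begin{cor}\label{cor:det}
Fix a surjection $f:[k-1]\to[r]$, and let $\bS$ be uniformly random in $\mS_{\pp,r}$. If $\mR_{\pp,r}\neq\emptyset$, then for all $D\subseteq[k-1]$,
$$\EE\det M^D=\frac{|\mR_{\pp,r}|}{|\mS_{\pp,r}|}\;\Pr(k\notin S_1,~D\subseteq S_1\mid \bS\in\mR_{\pp,r}).$$
\end{cor}

Next we allow several roots. For a non-empty set $K\subseteq[k]$ and a function $f:[k]\setminus K\to[r]$, let $G^K_\ze(\bS,f)$ be the digraph on $[k]$ with arcs $(i,\ze(i,S_{f(i)}))$ for $i\notin K$. When it has no cycle, it is a forest with root set $K$. The \emph{blocks} of a proper subset $S$ are the cyclic intervals obtained by cutting the cycle $[k]$ just before each hole of $S$.

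\begin{thm}\label{thm:forests}
Fix a non-empty set $K\subseteq[k]$ and any $f:[k]\setminus K\to[r]$, and let $\bS$ be uniformly random in $\mR_{\pp,r}$. The probability that $G^K_\ze(\bS,f)$ is a forest equals the probability that
\begin{itemize}
\item[(a)] $K\not\subseteq S_1$, if $\ze=\al$;
\item[(b)] $z-1\in K$ for every hole $z$ of $S_1$, if $\ze=\be$;
\item[(c)] $K$ meets every block of $S_1$, if $\ze=\ga$;
\item[(d)] $S_1\subsetneq K$, if $\ze=\de$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:forests} is a case of a result in which the cycle plays no role. A \emph{network} is a finite digraph in which every vertex has a directed path to a \emph{sink}, that is, a vertex with no outgoing arc. Let $V$, $A$, $W$ be its sets of vertices, arcs and sinks. A \emph{forest} of the network is a set $F\subseteq A$ with no cycle and with exactly one arc out of each vertex of $V\setminus W$. Let $\rho_F(v)$ be the sink reached from $v\in V$ by following $F$. For $\nn=(n_a)_{a\in A}$, let $\mF_{\nn,r}$ be the set of $r$-tuples of forests in which each arc $a$ occurs exactly $n_a$ times.

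Let $(e_s)_{s\in W}$ be the standard basis of $\RR^W$. A map $\xi$ from forests to $W$ is a \emph{linear rule} if there are real numbers $\lambda_v$ such that
$$e_{\xi(F)}=\sum_{v\in V}\lambda_v\,e_{\rho_F(v)}\quad\text{for every forest }F.$$
A function $\Phi:W^m\to\RR$ is \emph{balanced} if, whenever all but two of its arguments are fixed, the resulting function of two variables satisfies
\begin{equation}\label{eq:balanced}
\Phi(s,s)+\Phi(t,t)=\Phi(s,t)+\Phi(t,s)\quad\text{for all }s,t\in W.
\end{equation}

\begin{thm}\label{thm:networks}
Let $\xi_1,\ldots,\xi_m$ be linear rules on a network, let $\Phi:W^m\to\RR$ be balanced, and let $(F_1,\ldots,F_r)$ be uniformly random in $\mF_{\nn,r}$. Then
$$\EE\,\Phi\big(\xi_1(F_{f(1)}),\ldots,\xi_m(F_{f(m)})\big)$$
is the same for all $f:[m]\to[r]$. In particular, let $q_1,\ldots,q_m$ be distinct elements of a finite set $Q$, and let $\tau:W\to Q$ be any map. Then the probability that the digraph on $Q$ with arcs $\big(q_i,\tau(\xi_i(F_{f(i)}))\big)$, $i\in[m]$, has no cycle does not depend on $f$.
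\end{thm}

As we shall see, the proper subsets of $[k]$ are the forests of a network $C_k$ with sink set $[k]$. For this network neither hypothesis of Theorem~\ref{thm:networks} can be weakened.

\begin{thm}\label{thm:converse}
Let $k\geq3$.
\begin{itemize}
\item[(a)] If $\Phi:[k]^m\to\RR$ is not balanced, then the expectation in Theorem~\ref{thm:networks} depends on $f$ for $r=2$, some $\nn$, and some linear rules on $C_k$.
\item[(b)] For a map $\xi$ from the proper subsets of $[k]$ to $[k]$, the following are equivalent:
\begin{itemize}
\item[(i)] $\xi$ is constant, or $\xi=\al(i,\cdot)$ or $\xi=\de(i,\cdot)$ for some $i$;
\item[(ii)] $\xi$ is a linear rule on $C_k$;
\item[(iii)] $\EE\,\Phi(\al(i,S_1),\xi(S_1))=\EE\,\Phi(\al(i,S_1),\xi(S_2))$ for all $i$, all balanced $\Phi:[k]^2\to\RR$ and all $\pp$, where $(S_1,S_2)$ is uniformly random in $\mR_{\pp,2}$.
\end{itemize}
\end{itemize}
\end{thm}

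\noindent\textbf{Remark 1.} By conditioning, Theorems~\ref{thm:main} and~\ref{thm:forests} hold for any random $f$ independent of $\bS$. As in~\cite[Remark 3]{BM2}, the equalities between probabilities also hold for any law on tuples of proper subsets which is uniform given $\pp$.\\

\noindent\textbf{Remark 2.} Take $r=k$ and $\pp=(k-1,\ldots,k-1)$. Then each $S_t$ has one hole, these holes form a uniform permutation of $[k]$, and Theorem~\ref{thm:forests}(a) gives the probability $|K|/k$. For a uniformly random $f$ this is Cayley's formula for forests. For an injective $f$ it is the classical probability that $K$ meets every cycle of a random permutation.\\

\noindent\textbf{Remark 3.} The proof of Theorem~\ref{thm:networks} rests on Lemma~\ref{lem:mean}, for which we claim no novelty. Balanced functions are a discrete form of rank-one affine functions, which are combinations of minors~\cite{Ball}. For minors, the lemma is a variant of the all minors matrix-tree theorem~\cite{Chaiken}, and is close to Fomin's identity~\cite{Fomin} and to the mean projection theorem of Kassel and L\'evy~\cite{KL}. We include a short proof without determinants. It adapts the exchange of arcs used to prove the forest formula for hitting probabilities; see~\cite{PT}.

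\section{A recoloring bijection}\label{sec:bijection}

In this section we treat the rule $\al$. For the application to the rule $\ga$, we need to let the coloring depend on $\bS$. \emph{Column} $j$ of $\bS$ is the set $\{t\in[r]:j\in S_t\}$. An \emph{adapted coloring} is a sequence $g=(g_1,\ldots,g_{k-1})$ of functions $g_j:\mR_{\pp,r}\to[r]$ such that $g_j(\bS)$ is determined by the columns $1,\ldots,j-1$ of $\bS$. We write $g(\bS)$ for the coloring $j\mapsto g_j(\bS)$, and for $D\subseteq[k-1]$ we set
$$\mT_D(g)=\{\bS\in\mR_{\pp,r}:~G_\al(\bS,g(\bS))\text{ is a tree and }D(\bS,g(\bS))=D\}.$$

\begin{prop}\label{prop:adapted}
For every adapted coloring $g$ and every $D\subseteq[k-1]$, there is an explicit bijection from $\mT_D(g)$ to $\{\bS\in\mR_{\pp,r}:S_1=D\}$.
\end{prop}

The bijection uses a single operation. To \emph{exchange $S_t$ and $S_{t'}$ along} a set $I\subseteq[k]$ is to swap their parts $S_t\cap I$ and $S_{t'}\cap I$. This maps $\mS_{\pp,r}$ to itself.

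We first restate the condition of being a tree. Fix a coloring $f$ and a tuple $\bS$ of subsets, proper or not. A \emph{walker} carries a color in $[r]$ and visits the sites $1,\ldots,k$ in cyclic order. Suppose it arrives at site $i$ with color $t$. If $i\in S_t$, it moves on unchanged. If $i\notin S_t$ and $i\neq k$, it takes the color $f(i)$ and moves on. If $i\notin S_t$ and $i=k$, it is \emph{absorbed}.

\begin{lemma}\label{lem:walkers}
Let $\bS\in\mS_{\pp,r}$ and $j\in[k]$. The $r$ walkers arriving at site $j$ with colors $1,\ldots,r$ are all eventually absorbed if and only if $\bS\in\mR_{\pp,r}$ and $G_\al(\bS,f)$ is a tree.
\end{lemma}

\begin{proof}
If $S_t=[k]$, a walker of color $t$ is never absorbed. Suppose that $\bS\in\mR_{\pp,r}$. The successive sites at which a walker meets a hole of its current set form a directed walk in $G_\al(\bS,f)$. If this digraph is a tree, the walk ends at $k$ and the walker is absorbed. Otherwise, a cycle of the digraph gives a walker which travels forever, and this walker arrives at site $j$ with some color.
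\end{proof}

The main step changes the color of a final segment of vertices.

\begin{lemma}\label{lem:recolor}
Fix $j\in[k-1]$, the columns $1,\ldots,j-1$, and the colors $f(1),\ldots,f(j-1)$. For $c\in[r]$, let $f_c$ be the coloring obtained by giving the color $c$ to all of $j,\ldots,k-1$. Let $\mA_c$ be the set of $\bS\in\mR_{\pp,r}$ which have the fixed columns and for which $G_\al(\bS,f_c)$ is a tree. Then for all $c,c'\in[r]$ there is an explicit bijection $\bS\mapsto\widetilde\bS$ from $\mA_c$ to $\mA_{c'}$ such that $D(\bS,f_c)=D(\widetilde\bS,f_{c'})$.
\end{lemma}

\begin{proof}
Let $\mS\subseteq\mS_{\pp,r}$ be the set of tuples having the fixed columns. Put $I=\{j,\ldots,k-1\}$ and $J=I\cup\{k\}$, and for any tuple $\bS$ put
$$U(\bS)=\{t\in[r]:~J\not\subseteq S_t\}.$$
Let $\psi(t)$ be the color of a walker which starts with color $t$ and passes through the sites $1,\ldots,j-1$. The map $\psi:[r]\to[r]$ depends only on the fixed data. Call $U\subseteq[r]$ \emph{blocking} if, for every $t\in[r]$, it contains a term of the sequence $t,\psi(t),\psi^2(t),\ldots$. In that case let $a_t(U)$ be the first such term.

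For $\bS\in\mS$, let $\bS^+$ be obtained by replacing $S_c$ with $S_c\cup I$.\\

\noindent\textbf{Claim.} A tuple $\bS\in\mS$ is in $\mA_c$ if and only if $U(\bS^+)$ is blocking and the color $a=a_c(U(\bS^+))$ satisfies $S^+_a\cap J=I$.\\

\noindent\textbf{Proof of the claim.} Under the coloring $f_c$, a walker of color $c$ keeps its color through $I$ whether or not it meets holes there. So walkers behave in the same way for $\bS$ and $\bS^+$. For a walker arriving at site $j$ with color $t$ there are three cases.
\begin{enumerate}
\item If $t\notin U(\bS^+)$, it comes back to site $j$ with color $\psi(t)$.
\item If $S_t^+\cap J=I$, it is absorbed.
\item If $I\not\subseteq S^+_t$, it arrives at site $k$ with color $c$. From then on it behaves like the walker $\omega$ which arrives at site $j$ with color $c$.
\end{enumerate}
If $U(\bS^+)$ is not blocking, some walker stays in case (1) forever. If it is blocking, every walker eventually meets case (2) or (3), so all walkers are absorbed if and only if $\omega$ is. Now $\omega$ stays in case (1) until it arrives at site $j$ with color $a$. If case (2) holds for $a$, then $\omega$ is absorbed. If case (3) holds, then $a\neq c$, and $\omega$ rejoins its own earlier trajectory, so it travels forever. The claim follows from Lemma~\ref{lem:walkers}.\\

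Let $\mB_c$ be the set of $\bS'\in\mS$ such that $U(\bS')$ is blocking and $k\notin S'_a$, where $a=a_c(U(\bS'))$. We call $S'_a\cap I$ the \emph{label} of $\bS'\in\mB_c$. We shall construct bijections
$$\mA_c\longrightarrow\mB_c\longrightarrow\mB_{c'}\longrightarrow\mA_{c'}.$$

The first one sends $\bS\in\mA_c$ to the tuple $\bS'$ obtained by exchanging $S_c$ and $S_a$ along $I$, where $a=a_c(U(\bS^+))$. It does not alter column $k$, so we can check it separately in two cases.

Among tuples with $k\notin S_c$ we have $U(\bS^+)=U(\bS)\ni c$. Membership in $\mA_c$ and membership in $\mB_c$ then both mean that this set is blocking. Moreover $a=c$, so the map is the identity.

Now let $\bS\in\mA_c$ with $k\in S_c$. Then $c\notin U(\bS^+)$, so $a\neq c$ and $S_a\cap J=I$. After the exchange we have $J\subseteq S'_c$ and $k\notin S'_a$. Hence $U(\bS')=U(\bS^+)$, and $\bS'$ lies in $\mB_c$ with the same color $a$. Conversely, let $\bS'\in\mB_c$ with $k\in S_c'$, and let $a=a_c(U(\bS'))$. Then $a\neq c$, so $c\notin U(\bS')$, that is, $J\subseteq S'_c$. Exchanging $S'_c$ and $S'_a$ along $I$ gives a tuple $\bS$ with $S_a\cap J=I$ and $U(\bS^+)=U(\bS')$. It lies in $\mA_c$ by the claim, and the two constructions are mutually inverse.

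Thus $\mA_c\to\mB_c$ is a bijection. In both cases the label of $\bS'$ is $S_c\cap I=D(\bS,f_c)\cap I$.

The second map takes $\bS'\in\mB_c$ and exchanges $S'_a$ and $S'_{a'}$ along $J$, where $a=a_c(U(\bS'))$ and $a'=a_{c'}(U(\bS'))$. Both colors lie in $U(\bS')$, so this set is unchanged, and so are $a$ and $a'$. The result is therefore an element of $\mB_{c'}$ with the same label, and the same exchange gives the inverse map.

The third map is the inverse of $\mA_{c'}\to\mB_{c'}$. The composition preserves the part of $D(\bS,f_c)$ in $I$, which is the label. The part in $[j-1]$ is determined by the fixed data.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adapted}]
Let $g_0$ be the constant function $1$. For $0\leq j\leq k-1$, let $g^{(j)}$ be the adapted coloring with $g^{(j)}_i=g_{\min(i,j)}$. Once the columns $1,\ldots,j-1$ are fixed, $g^{(j)}$ and $g^{(j-1)}$ become colorings $f_c$ and $f_{c'}$ as in Lemma~\ref{lem:recolor}, with $c=g_j(\bS)$ and $c'=g_{j-1}(\bS)$. Applying the lemma for each choice of these columns gives a bijection $\mT_D(g^{(j)})\to\mT_D(g^{(j-1)})$. We compose these bijections for $j=k-1,\ldots,1$.

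We start from $g^{(k-1)}=g$ and end at the constant coloring $g^{(0)}=1$. For the latter, every vertex points to the next hole of $S_1$, so the digraph is a tree if and only if $k\notin S_1$. Hence $\mT_D(g^{(0)})=\{\bS\in\mR_{\pp,r}:S_1=D\}$.
\end{proof}

\noindent\textbf{Example.} Take $k=3$, $f(1)=1$, $f(2)=2$, and the pair $\bS=(\{2\},\{3\})$ from Section~\ref{sec:intro}. In the step $j=2$ we have $c=2$, $c'=1$, $I=\{2\}$ and $\psi(1)=\psi(2)=1$. Since $U(\bS^+)=\{1\}$, we get $a=1$, and the first exchange produces $(\emptyset,\{2,3\})$. The remaining exchanges do nothing.

\section{Computing tree probabilities using the recoloring bijection}\label{sec:trees}

In this section we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:det} from Proposition~\ref{prop:adapted}.

\subsection{The rules $\al$ and $\de$.}
A fixed coloring is adapted, so Proposition~\ref{prop:adapted} gives part (e) of Theorem~\ref{thm:main}. Part (a) follows by taking the union over $D$; the value $1-p_k/r$ comes from the symmetry between $S_1,\ldots,S_r$. The digraph $G_\de(\bS,f)$ has a loop at each element of $D(\bS,f)$, and it equals $G_\al(\bS,f)$ when $D(\bS,f)=\emptyset$. So (d) is the case $D=\emptyset$ of (e).

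\begin{proof}[Proof of Corollary~\ref{cor:det}]
If $\bS\notin\mR_{\pp,r}$, then $M^D$ has two rows of ones because $f$ is surjective, so $\det M^D=0$. Let $\bS\in\mR_{\pp,r}$. For $i\in D$, row $i$ of $M^D$ is row $i$ of $M^\emptyset$ multiplied by $\one(i\in S_{f(i)})$. Hence
$$\det M^D=\one\big(D\subseteq D(\bS,f)\big)\det M^\emptyset.$$
For $i\in[k-1]$ and $j\in[k]$, with column indices modulo $k$, the definition of $\al$ gives
$$M^\emptyset_{i,j}-M^\emptyset_{i,j-1}=\one(i=j)-\one\big(\al(i,S_{f(i)})=j\big).$$
Subtract column $j-1$ from column $j$, successively for $j=k-1,\ldots,1$. The last row becomes $(0,\ldots,0,1)$. Thus $\det M^\emptyset=\det(\mathrm{Id}-P)$, where $P$ is the adjacency matrix of $G_\al(\bS,f)$ restricted to $[k-1]$. If the digraph is a tree, $P$ is nilpotent and this determinant is $1$. Otherwise the rows of $\mathrm{Id}-P$ indexed by a cycle sum to zero, and it is $0$. So $\det M^D$ is the indicator that $G_\al(\bS,f)$ is a tree and $D\subseteq D(\bS,f)$. It remains to sum Theorem~\ref{thm:main}(e) over the subsets of $[k-1]$ containing $D$.
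\end{proof}

\subsection{The rule $\be$.}
We treat a mixture of the rules $\be$ and $\ga$. Theorem~\ref{thm:main}(b) is the case of the next lemma in which $b=k$ and every vertex uses $\be$.

\begin{lemma}\label{lem:mixed}
Fix $b\in[k]$. For each $i\neq b$ fix a color $h(i)\in[r]$ and a rule $\ze_i\in\{\be,\ga\}$, with $\ze_{b+1}=\be$. Let $H(\bS)$ be the digraph on $[k]$ with arcs $(i,\ze_i(i,S_{h(i)}))$ for $i\neq b$. Then the tuples $\bS\in\mR_{\pp,r}$ for which $H(\bS)$ is a tree are in explicit bijection with those for which $S_1=[k]\setminus\{b+1\}$.
\end{lemma}

\begin{proof}
The rules commute with rotations of $[k]$, so we may assume $b=k-1$. We write $0,1,\ldots,k-2$ for the other vertices. Call such a vertex $i$ \emph{backward} if $\ze_i=\ga$ and $i\in S_{h(i)}$, and \emph{forward} otherwise. A backward vertex $i$ points to $i-1$, and a forward vertex $i$ points to $\al(i,S_{h(i)})-1$. The vertex $0$ is always forward.

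For $j\in[k-1]$, let $m(j)$ be the largest forward vertex in $\{0,\ldots,j-1\}$. In $H(\bS)$ the walk from $j-1$ begins by descending to $m(j)$. Put $g_j(\bS)=h(m(j))$. This depends only on the columns $1,\ldots,j-1$, so $g$ is an adapted coloring. By Proposition~\ref{prop:adapted}, it is enough to show that $H(\bS)$ is a tree if and only if $\bS\in\mT_{[k-1]}(g)$.

Suppose first that $D(\bS,g(\bS))\neq[k-1]$. Choose $j\in[k-1]$ with $j\notin S_{h(i)}$, where $i=m(j)$. Then $j'=\al(i,S_{h(i)})$ satisfies $i<j'\leq j$, so $m(j')=i$. The arc $(i,j'-1)$, followed by the descent from $j'-1$ to $i$, is a cycle of $H(\bS)$.

Suppose now that $D(\bS,g(\bS))=[k-1]$. Let $j\in[k-1]$ and $i=m(j)$. Every $j'$ with $i<j'\leq j$ has $m(j')=i$, and so belongs to $S_{h(i)}$. Hence $\al(i,S_{h(i)})=\al(j,S_{g_j(\bS)})$. So the walk from $j-1$ in $H(\bS)$ descends to $i$, without meeting the root, and then jumps to $\al(j,S_{g_j(\bS)})-1$. It follows that $j-1$ leads to $k-1$ in $H(\bS)$ if and only if $j$ leads to $k$ in $G_\al(\bS,g(\bS))$. One digraph is therefore a tree exactly when the other is.
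\end{proof}

\subsection{The rule $\ga$.}
In~\cite[Section 5.3]{BM2} the case $\ga$ is reduced to $k$ rotated copies of the case $\be$, by cancellations which use the randomness of $f$. We replace this reduction with a partition of the event that $G_\ga(\bS,f)$ is a tree.

Write the vertices as $0,1,\ldots,k-1$, where $0$ stands for $k$. For $0\leq b\leq k-1$, let $G_b$ be the digraph with arcs
$$\big(i,\be(i,S_{f(i+1)})\big)\ \text{ for }0\leq i<b,\qquad \big(i,\ga(i,S_{f(i)})\big)\ \text{ for }b<i\leq k-1.$$
Thus $G_0=G_\ga(\bS,f)$. For $b\leq k-2$, let $H_b$ be obtained from $G_b$ by using $\be$ instead of $\ga$ at the vertex $b+1$. Let $H_{k-1}=G_{k-1}$.

\begin{lemma}\label{lem:split}
For all $\bS\in\mR_{\pp,r}$ and $0\leq b\leq k-2$,
$$\one(G_b\text{ is a tree})=\one(H_b\text{ is a tree})+\one(G_{b+1}\text{ is a tree}).$$
\end{lemma}

\begin{proof}
The three digraphs have the same arcs out of the vertices other than $b$ and $b+1$, and each has one more arc. Let $S=S_{f(b+1)}$. If $b+1\notin S$, then $G_b=H_b$, while $G_{b+1}$ has a loop at $b$.

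If $b+1\in S$, then $\be(b,S)$ and $\be(b+1,S)$ are the same vertex $v$. The extra arcs of $G_b$, $H_b$, $G_{b+1}$ are respectively $(b+1,b)$, $(b+1,v)$, $(b,v)$. If the common arcs contain a cycle, both sides vanish. Otherwise they form a forest with roots $b$ and $b+1$, and $G_b$ is a tree. Then $H_b$ is a tree exactly when $v$ lies in the component of $b$, and $G_{b+1}$ is a tree exactly when $v$ lies in the component of $b+1$.
\end{proof}

By Lemma~\ref{lem:split}, the event that $G_\ga(\bS,f)$ is a tree is the disjoint union, over $0\leq b\leq k-1$, of the events that $H_b$ is a tree. Lemma~\ref{lem:mixed} applies to each $H_b$, and maps the corresponding event bijectively onto the event $S_1=[k]\setminus\{b+1\}$. These events partition the event $|S_1|=k-1$. This proves (c) and finishes the proof of Theorem~\ref{thm:main}.

\section{Invariance for the random forests of a network}\label{sec:networks}

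In this section we prove Theorems~\ref{thm:forests}, \ref{thm:networks} and~\ref{thm:converse}. The arguments do not use Sections~\ref{sec:bijection} and~\ref{sec:trees}, so they give a second proof of the formulas (a)--(d) of Theorem~\ref{thm:main}.

\subsection{General networks.}
We identify a function $\Phi:W^m\to\RR$ with the multilinear form on $(\RR^W)^m$ given by $\Phi(e_{s_1},\ldots,e_{s_m})=\Phi(s_1,\ldots,s_m)$. Condition~\eqref{eq:balanced} says that this form vanishes whenever two of its arguments are equal to the same vector $e_s-e_t$. This property persists when some arguments are fixed at arbitrary vectors.

Give each arc $a$ a weight $x_a>0$, and let $x^F=\prod_{a\in F}x_a$. A \emph{weighted forest} is a random forest $F$ chosen with probability proportional to $x^F$.

\begin{lemma}\label{lem:mean}
Let $F$ be a weighted forest, and put $X_v=e_{\rho_F(v)}$ for $v\in V$. If $\Phi$ is balanced, then for all $v_1,\ldots,v_m\in V$,
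$$\EE\,\Phi(X_{v_1},\ldots,X_{v_m})=\Phi(\EE X_{v_1},\ldots,\EE X_{v_m}).$$
\end{lemma}

\begin{proof}
Call $\varphi:V\to\RR$ \emph{harmonic} if for every $v\notin W$ we have
\begin{equation}\label{eq:harmonic}
\sum_{a=(v,v')}x_a\big(\varphi(v')-\varphi(v)\big)=0,
\end{equation}
the sum being over the arcs out of $v$. Since every vertex has a path to a sink, a harmonic function attains its maximum and minimum on $W$. It is therefore determined by its values on $W$.

We show that $\varphi(v)=\EE\,\Phi(X_v,X_{v_2},\ldots,X_{v_m})$ is harmonic. Up to a positive factor, the left-hand side of~\eqref{eq:harmonic} is
$$\sum_{F}\sum_{a=(v,v')}x^Fx_a\,\Phi\big(e_t-e_s,\,e_{\rho_F(v_2)},\ldots,e_{\rho_F(v_m)}\big),\qquad\text{where }s=\rho_F(v),\ t=\rho_F(v').$$
Only pairs $(F,a)$ with $s\neq t$ contribute. For such a pair, the path of $F$ from $v'$ avoids $v$. So replacing the arc $a^*$ of $F$ out of $v$ by $a$ gives a forest $F^*$. In $F^*$ the vertex $v$ leads to $t$, and the endpoint of $a^*$ still leads to $s$. Thus $(F,a)\mapsto(F^*,a^*)$ is an involution which preserves $x^Fx_a$ and swaps $s$ and $t$. For every vertex $u$, the difference $e_{\rho_{F^*}(u)}-e_{\rho_F(u)}$ is $0$ or $e_t-e_s$. Since $\Phi$ is balanced and its first argument is $\pm(e_t-e_s)$, these differences have no effect. Hence the terms of $(F,a)$ and $(F^*,a^*)$ cancel.

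The same argument with $m=1$ shows that $v\mapsto\Pr(\rho_F(v)=s)$ is harmonic for each $s\in W$. So $\varphi$ and $v\mapsto\sum_{s\in W}\Pr(\rho_F(v)=s)\,\varphi(s)$ are harmonic functions which agree on $W$, hence everywhere. At $v_1$ this reads
$$\EE\,\Phi(X_{v_1},X_{v_2},\ldots,X_{v_m})=\EE\,\Phi(\EE X_{v_1},X_{v_2},\ldots,X_{v_m}),$$
and we conclude by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:networks}]
By multilinearity, Lemma~\ref{lem:mean} remains true with $e_{\xi_i(F)}$ in place of $X_{v_i}$. Let $F_1,\ldots,F_r$ be independent weighted forests. We take the expectation over one forest $F_t$ at a time, applying the lemma to the arguments indexed by $f^{-1}(t)$ while the others are fixed. This gives
$$\EE\,\Phi\big(\xi_1(F_{f(1)}),\ldots,\xi_m(F_{f(m)})\big)=\Phi\big(\EE e_{\xi_1(F_1)},\ldots,\EE e_{\xi_m(F_1)}\big),$$
which does not depend on $f$. As this holds for all positive weights, the polynomial
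$$\sum_{F_1,\ldots,F_r}x^{F_1}\cdots x^{F_r}\,\Phi\big(\xi_1(F_{f(1)}),\ldots,\xi_m(F_{f(m)})\big)$$
does not depend on $f$. Its coefficient of $\prod_a x_a^{n_a}$ gives the first assertion.

For the second, let $\Phi(s_1,\ldots,s_m)$ be the indicator that the arcs $(q_i,\tau(s_i))$ form no cycle. We check that $\Phi$ is balanced. Fix all arguments except the $i$th and $j$th. If the fixed arcs contain a cycle, all terms of~\eqref{eq:balanced} vanish. Otherwise they form a forest in which $q_i$ and $q_j$ are roots. Let $\epsilon_i(s)$ and $\epsilon_j(s)$ be the indicators that $\tau(s)$ lies in the tree of $q_i$ and of $q_j$. Adding $(q_i,\tau(s))$ and $(q_j,\tau(t))$ creates a cycle exactly when one of these arcs points into its own tree, or each points into the tree of the other. Hence
$$\Phi(s,t)=(1-\epsilon_i(s))(1-\epsilon_j(t))-\epsilon_j(s)\epsilon_i(t).$$
This is the sum of $1-\epsilon_i(s)-\epsilon_j(t)$ and an antisymmetric function, and both satisfy~\eqref{eq:balanced}.
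\end{proof}

\subsection{The cycle network.}
The network $C_k$ has sinks $1,\ldots,k$, further vertices $u_1,\ldots,u_k$ indexed modulo $k$, and arcs $(u_{j-1},u_j)$ and $(u_{j-1},j)$ for $j\in[k]$. Given $S\subseteq[k]$, select $(u_{j-1},u_j)$ if $j\in S$ and $(u_{j-1},j)$ otherwise. This identifies the proper subsets of $[k]$ with the forests of $C_k$. It identifies $\mR_{\pp,r}$ with $\mF_{\nn,r}$, where the two arcs out of $u_{j-1}$ have multiplicities $p_j$ and $r-p_j$. We have $\rho_S(i)=i$ and $\rho_S(u_i)=\al(i,S)$. Considering the cases $i\in S$ and $i\notin S$, we also find
$$e_{\de(i,S)}=e_{\al(i,S)}-e_{\al(i-1,S)}+e_i.$$
So the constant maps and the maps $\al(i,\cdot)$ and $\de(i,\cdot)$ are linear rules.

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Apply Theorem~\ref{thm:networks} with $Q=[k]$ and $\{q_1,\ldots,q_m\}=[k]\setminus K$. Take $\tau(s)=s$ for the rules $\al,\de$, and $\tau(s)=s-1$ for the rules $\be,\ga$. We may then replace $f$ by the constant $1$. The digraph is now a forest if and only if $K$ meets every cycle of the map $i\mapsto\ze(i,S_1)$ on $[k]$.

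For $\al$ there is one cycle, formed by the holes of $S_1$. For $\de$ there is in addition a loop at each element of $S_1$. For $\be$ every vertex is sent to $z-1$ for some hole $z$, and each such vertex carries a loop, so these loops are the only cycles. For $\ga$ the first element of each block is sent to the last one, and every other element to its predecessor, so the cycles are the blocks. This gives the four conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For a non-empty $Z\subseteq[k]$ and $j\notin Z$, let $j^+$ be the first element of $Z$ after $j$ in cyclic order. Put $p_j=1$, put $p_z=0$ for $z\in Z$, and put $p_i=2$ otherwise. Then $\mR_{\pp,2}$ consists of the two orderings of the subsets with hole sets $Z\cup\{j\}$ and $Z$. On these subsets the rule $\al(j-1,\cdot)$ takes the values $j$ and $j^+$.

(a) Suppose that~\eqref{eq:balanced} fails for some $s\neq t$, some pair of arguments, and some values of the other arguments. Take $j=s$ and $Z=\{t\}$. Use the rule $\al(s-1,\cdot)$ for the two arguments, and constant rules for the others. Twice the expectation is the left-hand side of~\eqref{eq:balanced} if the two arguments have the same color, and the right-hand side if they do not.

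(b) We have seen that (i) implies (ii), and Theorem~\ref{thm:networks} shows that (ii) implies (iii). Assume (iii), and write $\xi[Z]$ for $\xi([k]\setminus Z)$. With the above $\pp$ and $i=j-1$ we get
$$\Phi\big(e_j-e_{j^+},\,e_{\xi[Z\cup\{j\}]}-e_{\xi[Z]}\big)=0$$
for every antisymmetric $\Phi$. So the two vectors are linearly dependent, that is,
\begin{equation}\label{eq:toggle}
\xi[Z\cup\{j\}]=\xi[Z]\qquad\text{or}\qquad\{\xi[Z],\,\xi[Z\cup\{j\}]\}=\{j,j^+\}.
\end{equation}
Put $\sigma(z)=\xi[\{z\}]$. For $z\neq z'$, comparing both singletons with $\{z,z'\}$ shows that $\sigma(z)=\sigma(z')$ or $\{\sigma(z),\sigma(z')\}=\{z,z'\}$. If $\sigma(z)=w\neq z$ for some $z$, it follows that $\sigma(z')=w$ for all $z'\neq w$. Then $\sigma(w)\in\{w,z'\}$ for all $z'\neq w$, so $\sigma(w)=w$ because $k\geq3$. Hence $\sigma$ is the identity or a constant.

Suppose $\sigma$ is the identity. By~\eqref{eq:toggle} and induction, $\xi[Z]\in Z$ for all $Z$. So removing a hole $j$ changes the value of $\xi$ exactly when this value is $j$, and then it becomes $j^+$. Starting from $w=\xi(\emptyset)$ and removing holes one at a time, we find $\xi=\al(w-1,\cdot)$.

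Suppose $\sigma$ is the constant $w$. By~\eqref{eq:toggle} and induction, $\xi[Z]=w$ whenever $w\notin Z$. Now let $w\in Z$ and $|Z|\geq2$. Comparison with $Z\setminus\{w\}$ shows that $\xi[Z]$ is either $w$ or the successor of $w$ in $Z$. Adding a hole $j$ to $Z$ cannot switch between these two alternatives. Indeed, by~\eqref{eq:toggle} a switch would require $\xi[Z]=j^+=w$ and $\xi[Z\cup\{j\}]=j$. Then $j$ and $w$ would be each other's successors in $Z\cup\{j\}$, which has at least three elements. So the alternative taken by $Z$ is the one taken by the hole set $[k]$. Accordingly $\xi$ is the constant $w$ or the rule $\de(w,\cdot)$.
\end{proof}

\section{Pseudo-forests and open questions}\label{sec:open}

The remaining question of~\cite{BM2} asks, for $\ze\in\{\al,\be,\de\}$, for the probability that $G_\ze(\bS,f)$ is a \emph{pseudo-forest}, meaning that it has no cycle other than loops. This probability can depend on $f$. For instance, $G_\be(\bS,f)$ is always a pseudo-forest when $f$ is constant, but it has a cycle of length two for $k=3$, $f=\mathrm{Id}$ and $\bS=(\{2\},\{1,3\})$. We answer the question only for $r=k-1$.

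Fix $y_1,\ldots,y_k\in(0,1)$ and put $Y=y_1\cdots y_k$. Let $S_1,\ldots,S_{k-1}$ be independent, each obtained by including every $j$ independently with probability $y_j$ and conditioning on being a proper subset. Put $\ell_i=\Pr(\ze(i,S_i)=i)$.

\begin{prop}\label{prop:pseudo}
The probability that $G_\ze(\bS,\mathrm{Id})$ is a pseudo-forest is $N_\ze/(1-Y)$, where
\begin{align*}
N_\al&=\prod_{i}(1+\ell_i)-y_k\prod_{i}(1+y_i\ell_i),\\
N_\be&=\prod_{i}(y_{i+1}+\ell_i)-Y\prod_{i}(1+\ell_i),\\
N_\de&=\prod_{i}(1-y_i+\ell_i)-y_k\prod_{i}(1-y_i+y_i\ell_i),
\end{align*}
and all products are over $i\in[k-1]$.
\end{prop}

\begin{proof}
Let $L\subseteq[k-1]$ and $K=L\cup\{k\}$. The digraph is a pseudo-forest with set of loops $L$ if and only if every $i\in L$ carries a loop and $G_\ze^K(\bS,\mathrm{Id})$ is a forest. These two events are independent, and the first has probability $\prod_{i\in L}\ell_i$. By Theorem~\ref{thm:forests} and Remark 1, the probability of the second, multiplied by $1-Y$, is
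$$1-\prod_{i\in K}y_i,\qquad \prod_{i\notin K}y_{i+1}-Y,\qquad \Big(1-\prod_{i\in K}y_i\Big)\prod_{i\notin K}(1-y_i)$$
for $\ze=\al,\be,\de$ respectively. Summing over $L$ gives the result.
\end{proof}

To count the tuples of $\mR_{\pp,k-1}$ which give a pseudo-forest, substitute $y_j=x_j/(1+x_j)$ in $N_\ze/(1-Y)$, multiply by $\big(\prod_j(1+x_j)-\prod_jx_j\big)^{k-1}$, and extract the coefficient of $x_1^{p_1}\cdots x_k^{p_k}$.

\begin{Question}
Does Proposition~\ref{prop:pseudo} have a comparably simple analogue for a uniformly random surjection $f$ when $r<k-1$?
\end{Question}

Our bijections cover trees on the cycle, whereas the proof of Theorem~\ref{thm:networks} uses the maximum principle.

\begin{Question}
Can Theorem~\ref{thm:forests}, or more generally the last assertion of Theorem~\ref{thm:networks}, be proved by an explicit bijection?
\end{Question}

\end{document}
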